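\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\DeclareMathOperator{\Tr}{Tr}

\title{Tight Products and Two Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daniely and Linial proved that the expected largest new eigenvalue of a
random $2d$-regular tight product is at most $32^{1/4}d^{3/4}+o(1)$ in
absolute value. We give a short, self-contained proof with the same
constant. Instead of classifying closed words as primitive or imprimitive
and counting the latter, we ask how two independent random walks can end
at the same vertex. We also derive their characterization of class-1
regular graphs of odd degree directly from two matrix equations.
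\end{abstract}

\section{Introduction and Background}

\subsection{Notations and conventions}
Graphs are finite and undirected. Loops and parallel edges are allowed. A
loop, or a pair of parallel edges, counts as a cycle. A loop contributes
$2$ to the diagonal of the adjacency matrix $A_G$.

For permutations $\tau_1,\dots,\tau_d$ of a set $X$, the $2d$-regular
graph $G(\tau_1,\dots,\tau_d)$ has vertex set $X$ and one edge from $x$ to
$\tau_i(x)$ for each pair $(x,i)$. The \emph{letter} $g_i$ crosses this
edge forward and the letter $g_i^{-1}$ crosses it backward. In this way
the free group $F$ on $g_1,\dots,g_d$ acts on $X$, and we write $x\cdot w$
for the image of $x$ under $w\in F$. Elements of $F$ are identified with
reduced words.

\subsection{Tight products}\label{sub:tight}
A map $V(H)\to V(G)$ is a \emph{covering map} if it carries the multiset
of neighbors of every vertex bijectively onto that of its image. Following
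\cite{DL}, a \emph{tight product} of $G_1$ and $G_2$ is a graph on
$V(G_1)\times V(G_2)$ for which the two coordinate projections are
covering maps. The basic example is
\begin{equation}\label{eq:H}
H=G\big((\sigma_1,\pi_1),\dots,(\sigma_d,\pi_d)\big),
\end{equation}
a tight product of $G_B=G(\sigma_1,\dots,\sigma_d)$ and
$G_R=G(\pi_1,\dots,\pi_d)$. Eigenfunctions of $G_B$ pull back to $H$. The
eigenvalues of $H$ that remain after the spectrum of $G_B$ is removed,
with multiplicities, are called \emph{new}. Their largest absolute value
is denoted by $\mu(H)$.

The main theorem on expansion in \cite[Theorem 3.3]{DL} says that if $G_B$
is fixed and the $\pi_i$ are independent uniform permutations of $[n]$,
then $E[\mu(H)]\le 32^{1/4}d^{3/4}+o(1)$. We prove it in
Section~\ref{se:random}. Section~\ref{se:class}, which is independent of
Section~\ref{se:random}, treats the characterization of class-1 graphs
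\cite[Theorem 2.3]{DL}.

\subsection{Expansion of random graphs and lifts}
For a base graph with one vertex, the $O(d^{3/4})$ bound is due to Broder
and Shamir \cite{BS}; see also \cite[Section 7]{HLW}. Friedman \cite{Fri}
extended it to random lifts, replacing part of the combinatorics by
spectral estimates on the universal cover, and \cite{DL} adapts his
argument. These proofs sort words according to whether they reduce to a
conjugate of a proper power. One lemma bounds the fixed-point probability
of the words that do not, and a second lemma counts the words that do.

Stronger bounds are known, by longer arguments. The theorem of Bordenave
and Collins \cite{BC}, with the permutation matrices of the $\sigma_i$ as
coefficients, gives the optimal estimate $\mu(H)\le2\sqrt{2d-1}+o(1)$ in
probability. Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} reproved
that theorem by the polynomial method. We neither use nor recover these
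results.

Our proof keeps the trace method and the step-by-step exposure of random
permutations from \cite{BS}. The classification of words and the count of
powers are dropped. We view a closed walk as two independent halves, long
enough that each takes any given value in $F$ with probability at most
$1/n$. If one half contains a cycle, the other must either create a second
cycle or take one of a few prescribed values. Either way this costs a
further factor of about $1/n$, which is what the trace method needs.

\section{The random model}\label{se:random}

\subsection{Background: Two walks}
Let $\pi_1,\dots,\pi_d\in S_n$ be independent and uniform. A \emph{random
element} of $F$ will mean a product of $k$ independent uniform letters.
The first lemma is a weak form of Kesten's bound \cite{Kes}.

\begin{lemma}\label{le:free}
If $u,v$ are independent random elements of $F$, then
$\Pr[u=v]\le(2/d)^k$. Hence $\Pr[v=w]\le(2/d)^{k/2}$ for every $w\in F$.
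\end{lemma}

\begin{proof}
Multiply the $2k$ letters of $uv^{-1}$ from left to right. If the result
is trivial, then exactly $k$ of them cancel the last letter of the current
reduced word. There are at most $4^k$ choices for their positions, and a
letter cancels with conditional probability at most $1/(2d)$. This proves
the first claim. The second follows from $\Pr[v=w]^2\le\Pr[u=v]$.
\end{proof}

For $w\in F$, let $W_w$ be the walk in $G_R$ that starts at vertex $1$ and
spells the reduced word $w$. It never backtracks, so it is either a simple
path or it contains a cycle.

\begin{lemma}\label{le:expose}
Let $n\ge4k$, and fix $u,v\in F$ of length at most $k$.
\begin{enumerate}
\item The graph $W_u\cup W_v$ contains a cycle with probability
$O(k^2/n)$, and more than one cycle with probability $O(k^4/n^2)$.
\item If $u\ne v$, the probability that $W_u$ and $W_v$ are simple paths
ending at the same vertex is at most $1/(n-2k)$.
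\end{enumerate}
\end{lemma}

\begin{proof}
Reveal $W_u$ and then $W_v$, one step at a time. A step is \emph{free} if
its edge has not been crossed before. Given the past, a free step ends at
a uniform vertex from a set of size at least $n-2k$.

1. A \emph{collision} is a free step to a vertex already visited. Each of
the at most $2k$ steps is a collision with conditional probability at most
$2k/(n-2k)\le4k/n$. Without collisions the graph is a tree, and with one
collision it has exactly one cycle. Take a union bound over steps and over
pairs of steps.

2. If the event holds and $u,v$ end in the same letter, it still holds
after that letter is deleted from both. So assume they have no common last
letter. If one word is empty, the event is impossible. Otherwise, on this
event the last step of $W_v$ is free. Indeed, its edge occurs only once in
the simple path $W_v$, and the only edge of $W_u$ at the common endpoint
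enters that vertex with a different letter. This free step must land on
the already revealed vertex $1\cdot u$.
\end{proof}

\subsection{The new eigenvalues}
Fix $G_B=G(\sigma_1,\dots,\sigma_d)$ with $N$ vertices, and let $H$ be the
random tight product \eqref{eq:H}. Implied constants depend only on $d$.

\begin{theorem}\label{th:main}
Let $\beta=32^{1/4}d^{3/4}$. As $n\to\infty$,
\[
E[\mu(H)]\le\beta+o(1).
\]
Moreover, for every $\epsilon>0$ we have $\mu(H)\le\beta+\epsilon$ with
probability $1-o(1)$.
\end{theorem}

\begin{proof}
If $d\le2$, then $\mu(H)\le2d\le\beta$. Let $d\ge3$, and let $k$ be the
least integer with $(2/d)^{k/2}\le1/n$. Then $k=\Theta(\log n)$, so
$n\ge4k$ for large $n$. Choose random elements $u,v\in F$, independent of
each other and of $\pi=(\pi_1,\dots,\pi_d)$. By Lemma~\ref{le:free},
\begin{equation}\label{eq:atoms}
\Pr[u=v]\le 1/n^2,\qquad \Pr[v=w]\le 1/n\quad\text{for all }w\in F.
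\end{equation}

The trace of $(A_H/2d)^{2k}$ is the sum of the squared entries of
$(A_H/2d)^k$, that is, $\sum_{z\in V(H)}\Pr_{u,v}[z\cdot u=z\cdot v]$. The
same formula holds for $G_B$. Let $M$ be the event that
$1\cdot u=1\cdot v$ in $G_R$, and for $b\in V(G_B)$ let $M_b$ be the event
that $b\cdot u=b\cdot v$ in $G_B$. Subtracting the two traces and using
the symmetry of $[n]$, we get
\begin{equation}\label{eq:trace}
E\big[(\mu(H)/2d)^{2k}\big]\le
\sum_{b\in V(G_B)}\big(n\Pr[M_b\cap M]-\Pr[M_b]\big).
\end{equation}

Call the meeting $M$ \emph{ordinary} if $u\ne v$ and both $W_u$ and $W_v$
are simple paths. Since $M_b$ depends only on $u$ and $v$, part 2 of
Lemma~\ref{le:expose} shows that $M_b$ and an ordinary meeting occur
together with probability at most $\Pr[M_b]/(n-2k)$.

All other meetings have total probability $O(k^4/n^2)$. For $u=v$ this is
\eqref{eq:atoms}, and if $W_u\cup W_v$ has more than one cycle it is part
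1 of Lemma~\ref{le:expose}. In the remaining case $W_u\cup W_v$ has
exactly one cycle, and this cycle lies in one of the two walks, by
symmetry in $W_u$. Let $c\in F$ be spelled by the closed walk that follows
$W_u$ to the cycle, goes around it once, and returns to $1$. Up to
backtracking, every closed walk from $1$ in $W_u\cup W_v$ is a power of
this one. Apply this to $W_v$ followed by the reverse of $W_u$, which has
length at most $2k$, to obtain
\[
v=c^{\,j}u\qquad\text{for some }|j|\le2k.
\]
Now condition on $u$ and $\pi$. They determine whether $W_u$ contains a
cycle, an event of probability $O(k^2/n)$, and they determine $c$. But $v$
is independent of them, so by \eqref{eq:atoms} it takes one of these
$4k+1$ values with probability at most $(4k+1)/n$. This case therefore has
probability $O(k^3/n^2)$.

Each summand in \eqref{eq:trace} is thus at most
$2k/(n-2k)+O(k^4/n)=O(k^4/n)$. The minimality of $k$ gives
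$1/n=O((2/d)^{k/2})$, and $\beta=2d\,(2/d)^{1/4}$. Hence
\[
E[\mu(H)^{2k}]\le O(Nk^4)\,\beta^{2k}.
\]
Since $k\to\infty$, the first claim follows from Jensen's inequality and
the second from Markov's inequality.
\end{proof}

\subsection{Conclusions and an open problem}
The proof uses nothing about $G_B$ except its size, so it holds uniformly
over base graphs with $N=n^{o(1)}$. The law of the random elements enters
the case analysis only through \eqref{eq:atoms}. Kesten's sharp estimate
\cite{Kes} is $\Pr[u=v]\le(\rho/2d)^{2k}$, where $\rho=2\sqrt{2d-1}$.
Using it to choose $k$ replaces $\beta$ by $\sqrt{2d\rho}$ for all
$d\ge2$, which is the constant obtained for random lifts in \cite{Fri}.

\begin{question}
Is there an equally short argument that gives $\mu(H)=O(\sqrt d)$?
\end{question}

\section{Existence: a class classifier}\label{se:class}
A $(2r+1)$-regular graph is of \emph{class 1} if its edges split into
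$2r+1$ perfect matchings. Let $C$ be the star with center $0$ and leaves
$1,\dots,2r+1$, with $r$ loops added at each leaf. The idea of testing
against a graph in which all edges at some vertex are bridges is from
\cite{DL}. The proof below does without the semi-colorings and neighborly
permutations used there.

\begin{theorem}\label{th:class}
For $r\ge1$, a $(2r+1)$-regular graph $G$ has a tight product with $C$ if
and only if $G$ is of class 1.
\end{theorem}

\begin{proof}
Split the adjacency matrix of a graph on $V(G)\times V(C)$ into blocks
$B_{st}$, $s,t\in V(C)$. The projection to $C$ is a covering map exactly
when every row of $B_{st}$ sums to $A_C(s,t)$. This means that
$P_i=B_{0i}=B_{i0}^T$ is a permutation matrix, that $B_{ii}$ has row sums
$2r$ for each leaf $i$, and that all other blocks vanish. The projection
to $G$ is a covering map exactly when $\sum_tB_{st}=A_G$ for all $s$, that
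is,
\[
P_1+\dots+P_{2r+1}=A_G,\qquad P_i^T+B_{ii}=A_G\quad(1\le i\le 2r+1).
\]
Both $A_G$ and $B_{ii}$ are symmetric with even diagonal, so the second
equation forces the same for $P_i$. Thus $P_i$ is the matrix of a perfect
matching, and the first equation says that $G$ is of class 1. Conversely,
given perfect matchings $P_i$ with sum $A_G$, set $B_{ii}=A_G-P_i$.
\end{proof}

Deciding whether a cubic graph is of class 1 is NP-complete \cite{Hol}.
So, as observed in \cite{DL}, it is NP-complete to decide whether two
graphs have a tight product.

\begin{note}
The classifier can be made simple, as it is in \cite{DL}. Let $L$ be the
complement of the disjoint union of a two-edge path and $r$ single edges,
rooted at the middle vertex of the path. Replace leaf $i$ and its loops by
a copy $L_i$ of $L$, with its root joined to $0$. Let $P_i$ be the block
of this bridge.

Given a tight product, summing $\sum_tB_{st}=A_G$ over $s\in L_i$ yields
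$P_i^T+\sum_{s,t\in L_i}B_{st}=(2r+3)A_G$. Again $P_i$ is symmetric with
even diagonal, and $\sum_iP_i=A_G$.

Conversely, let $P_1,\dots,P_{2r+1}$ be perfect matchings that partition
$E(G)$. Choose a matching $Q_i$ in $L_i$ that covers every vertex except
the root. Place the block $P_i$ on the bridge to $L_i$ and on each edge of
$Q_i$, and add a tight product of the $2r$-regular graphs $G-P_i$ and
$L_i-Q_i$. Such a product is given by \eqref{eq:H}, since by Petersen's
2-factor theorem \cite{Pet} every $2r$-regular graph has the form
$G(\tau_1,\dots,\tau_r)$.
\end{note}

\end{document}
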